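\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks]{hyperref}

\newcommand\LL{\mathcal L}
\newcommand\OO{\mathcal O}
\newcommand\E{\mathcal E}
\newcommand\X{\mathcal X}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand{\LCM}{\lambda_{\operatorname{CM}}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\title[A short proof of positivity of the CM line]{A short proof of positivity of the CM line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fine and Ross that the CM line of a polarised family is pseudoeffective if one fibre is asymptotically Hilbert semistable, and is non-negative on every curve through the corresponding point of the base. The CM line is a limit of difference quotients of normalised determinants, and a semistable Hilbert point makes such a quotient effective. There is only one limit to take, and the degree of the Hilbert points may be as small as two.
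\end{abstract}

\maketitle

\section{Introduction}

Tian's CM line bundle \cite{Tian} is the natural candidate for an ample class on moduli spaces of polarised varieties. Its definition involves a difference of determinants, so its sign is not evident, and it can be negative. Fine and Ross \cite{FR} showed that one stable fibre is enough to control the sign: if the fibre over a point $b$ is asymptotically Hilbert semistable, then the CM line is pseudoeffective and has non-negative degree on every curve through $b$. The proofs known to us have two stages. First one embeds the fibres by the $r$-th power of the polarisation and obtains positivity of an intermediate line bundle, either by letting the degree $k$ of the Hilbert point tend to infinity or by working with Chow forms. Then one expands this intermediate bundle in $r$.

In this note we show that the intermediate bundle, and the limit in $k$, can be dispensed with. After recalling the definition of the CM line, we consider the determinant of the $r$-th direct image, divided by $r$ times its rank. The CM line is, up to a negative constant, the derivative of this quantity with respect to $1/r$ at $r=\infty$. An argument of Cornalba and Harris \cite{CH}, which we give in full, shows that a semistable Hilbert point makes the increment from $r$ to $kr$ effective. The theorem follows because difference quotients converge to the derivative. For each $r$ we use one Hilbert point, of any degree $k\ge2$, so we need less than the original hypothesis. The comparison with earlier work is in Remark \ref{rmk:earlier}, and we finish by computing an unstable example.
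\vspace{4mm}

{\bf Notation and Conventions: } Schemes are of finite type over $\CC$, points are closed, and curves are complete and irreducible. Line bundles on the base $B$ are written additively, as elements of $\operatorname{Pic}(B)\otimes\QQ$. Such an element is \emph{effective at $b\in B$} if a positive multiple of it is represented by a line bundle with a section that does not vanish at $b$. It is then effective, and it has non-negative degree on each curve through $b$, since the section is not identically zero on that curve. \emph{Pseudoeffective} classes are the limits of effective classes in $N^1(B)$.

\section{Definition of the CM line}

Fix an irreducible scheme $B$, a proper flat morphism $\pi\colon\X\to B$ with fibres of dimension $n\ge1$, and a relatively ample line bundle $\LL$ on $\X$. The fibres $(\X_b,\LL_b)$ share a Hilbert polynomial
$$p(r)=a_0r^n+a_1r^{n-1}+\cdots,\qquad a_0>0,$$
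and we put $\mu=2a_1/a_0$. By Serre vanishing and base change there is an $r_0\geq 1$ such that for $r\ge r_0$ the bundle $\LL^r$ is relatively very ample and $\E_r=\pi_*\LL^r$ is locally free of rank $p(r)$, with fibre $H^0(\X_b,\LL_b^r)$ at each point $b$. Let $\lambda(r)=\det\E_r$. The following result is needed in order to define the CM line, and it is the only other fact that we quote.

\begin{thm}[Knudsen--Mumford {\cite[Theorem 4]{KM}}]\label{thm:km}
There are line bundles $\lambda_0,\dots,\lambda_{n+1}$ on $B$ with
$$\lambda(r)=\sum_{i=0}^{n+1}\binom ri\lambda_i\qquad\text{for all }r\ge r_0.$$
\end{thm}

\begin{defn}[Paul--Tian \cite{PT}; see {\cite[\S2]{FR}}]
The \emph{CM line} of $(\X,\LL)$ is
$$\LCM=\bigl(\mu+n(n+1)\bigr)\lambda_{n+1}-2(n+1)\lambda_n.$$
\end{defn}

\section{The CM line as a difference quotient}

For $r\ge r_0$ define the \emph{normalised determinant}
$$\nu(r)=a_0(n+1)!\,\frac{\lambda(r)}{r\,p(r)}.$$
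In an equation between $\QQ$-line bundles, $O(r^{-j})$ stands for a combination $\sum c_i\lambda_i$ with $|c_i|\le Ar^{-j}$, where $A$ depends only on $p$ and $r_0$.

\begin{prop}\label{prop:quotient}
For $r\ge r_0$, and uniformly in $k\ge2$,
$$\frac{2kr}{k-1}\bigl(\nu(kr)-\nu(r)\bigr)=\LCM+O(r^{-1}).$$
\end{prop}

\begin{proof}
We have
\begin{align*}
(n+1)!\binom r{n+1}&=r^{n+1}\Bigl(1-\frac{n(n+1)}{2r}+O(r^{-2})\Bigr),\\
\frac{r\,p(r)}{a_0}&=r^{n+1}\Bigl(1+\frac{\mu}{2r}+O(r^{-2})\Bigr).
\end{align*}
So, up to $O(r^{-2})$, the coefficient of $\lambda_{n+1}$ in $\nu(r)$ is $1-(\mu+n(n+1))/2r$, that of $\lambda_n$ is $(n+1)/r$, and the others are zero. In other words
\begin{equation}\label{eq:nu}
\nu(r)=\lambda_{n+1}-\frac1{2r}\LCM+O(r^{-2}).
\end{equation}
Subtracting this from the same formula at $kr$ gives
$$\nu(kr)-\nu(r)=\frac{k-1}{2kr}\LCM+O(r^{-2}).$$
Now multiply by $2kr/(k-1)$, which is at most $4r$.
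\end{proof}

\section{Positivity of the CM line at a semistable fibre}

Let $L$ be a very ample line bundle on a projective scheme $X$, and write $V=H^0(X,L)$ and $M=h^0(X,L^k)$. Multiplication of sections induces a linear form
$$h\colon\Lambda^MS^kV\to\det H^0(X,L^k)\cong\CC.$$
When it is non-zero, as it is for large $k$, this form is the $k$-th Hilbert point of $(X,L)$ in Pl\"ucker coordinates.

\begin{defn}
The $k$-th Hilbert point is \emph{semistable} if for some $d\ge1$ there is an $SL(V)$-invariant $P\in S^d\Lambda^MS^kV$ with $(S^dh)(P)\ne0$. The pair $(X,L)$ is \emph{Hilbert semistable} if this holds for infinitely many $k$. A polarised scheme $(X,L)$ is \emph{asymptotically Hilbert semistable} if $(X,L^r)$ is Hilbert semistable for infinitely many $r$.
\end{defn}

These are the notions used in \cite[\S4]{FR}. (It makes no difference whether invariants are taken on the Hilbert scheme or on the ambient projective space, because $SL(V)$ is reductive.)

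\begin{lem}[Cornalba--Harris]\label{lem:ch}
Let $r\ge r_0$. If the $k$-th Hilbert point of $(\X_b,\LL_b^r)$ is semistable, then $\nu(kr)-\nu(r)$ is effective at $b$.
\end{lem}

\begin{proof}
Here $V$ is the fibre of $\E_r$ at $b$, and $M=p(kr)$. Take $P$ as in the definition. After replacing it by a power we may assume that $e=dMk/p(r)$ is an integer. A scalar $t\in GL(V)$ multiplies $P$ by $t^{dMk}=(\det t)^e$. The scalars and $SL(V)$ generate $GL(V)$, so $gP=(\det g)^eP$ for all $g\in GL(V)$. Thus $P$ spans the image of a $GL(V)$-equivariant map $(\det V)^{\otimes e}\to S^d\Lambda^MS^kV$. Being equivariant, this map commutes with the transition functions of $\E_r$, and so defines the first arrow in
$$(\det\E_r)^{\otimes e}\longrightarrow S^d\Lambda^MS^k\E_r\longrightarrow(\det\E_{kr})^{\otimes d}.$$
The second arrow is induced by multiplication $S^k\E_r\to\E_{kr}$. The composite is non-zero at $b$ because $(S^dh)(P)\ne0$, and it is a section of
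\[
d\,\lambda(kr)-e\,\lambda(r)=\frac{dkrM}{a_0(n+1)!}\bigl(\nu(kr)-\nu(r)\bigr).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Let $b\in B$ be a point whose fibre $(\X_b,\LL_b)$ is asymptotically Hilbert semistable. Then $\LCM$ is pseudoeffective, and $c_1(\LCM).C\ge0$ for every curve $C\subset B$ through $b$.

The same conclusions hold if we assume only that, for infinitely many $r$, the pair $(\X_b,\LL_b^r)$ has a semistable Hilbert point of some degree $k=k(r)\ge2$.
\end{thm}

\begin{proof}
The first hypothesis implies the second. For each $r\ge r_0$ as in the second, Lemma \ref{lem:ch} shows that
$$D_r=\frac{2kr}{k-1}\bigl(\nu(kr)-\nu(r)\bigr),\qquad k=k(r),$$
is effective at $b$. So $D_r$ is effective and $c_1(D_r).C\ge0$. By Proposition \ref{prop:quotient}, $D_r\to\LCM$ in $N^1(B)$ and $c_1(D_r).C\to c_1(\LCM).C$ as $r\to\infty$.
\end{proof}

\begin{rmk}\label{rmk:earlier}\
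\begin{enumerate}
\item The first paragraph of the theorem is the main result of Fine--Ross \cite{FR}, which builds on work of Fine \cite{Fine}. Fine combines the Cornalba--Harris inequality, itself a limit as $k\to\infty$, with Grothendieck--Riemann--Roch. Fine and Ross expand $p(r)\lambda(kr)-kp(kr)\lambda(r)$ in $k$, identify the leading term as the Cornalba--Harris line, work out how that line changes when $\LL$ is replaced by $\LL^r$, and expand again in $r$. The remainder in their expansion is allowed to contain a term in $k^nr^{2n+1}$, which is why $k$ must go to infinity before $r$. Here these steps are replaced by \eqref{eq:nu}, and the size of $k$ plays no role.

\item Over a curve, Wang \cite{Wang} and Wang--Xu \cite[\S2]{WX} use the height of a section of a relative Chow variety, and expand that height in $r$. This needs Chow forms in families, and in return it applies to asymptotically Chow semistable fibres, which we do not treat. Hattori \cite[\S3]{Hattori} treats fibres with a unique constant scalar curvature K\"ahler metric by combining Chow stability with the Harder--Narasimhan filtration.

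\item Lemma \ref{lem:ch} is due to Cornalba--Harris \cite{CH}, and the proof above follows Stoppino \cite[Theorem 1.5]{Stoppino}, who also states it for a single $k$. Division by $rp(r)$ is Donaldson's normalisation in the definition of the Futaki invariant \cite{Donaldson}, and \eqref{eq:nu} is its counterpart for line bundles, as in Paul--Tian \cite{PT}. The same ratio is compared in two finite degrees by Barja--Stoppino \cite{BS} for slopes, and by Behrend--Noohi \cite{BN} for weights. Our contribution is to apply the lemma directly to the difference quotient of Proposition \ref{prop:quotient}, and to use the uniformity in $k$.
\end{enumerate}
\end{rmk}

We do not know whether the second hypothesis of Theorem \ref{thm:main} is strictly weaker than the first. The uniformity in $k$ does show that a negative CM line destabilises Hilbert points of all degrees at once.

\begin{cor}
Suppose that $c_1(\LCM).C<0$ for a curve $C\subset B$. Then there is an $r_1$ such that, for all $r\ge r_1$, all $k\ge2$ and all $b\in C$, the $k$-th Hilbert point of $(\X_b,\LL_b^r)$ is not semistable.
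\end{cor}

\begin{proof}
By Proposition \ref{prop:quotient} there is an $r_1\ge r_0$ such that $\nu(kr)-\nu(r)$ has negative degree on $C$ for all $r\ge r_1$ and $k\ge2$. Now apply Lemma \ref{lem:ch}.
\end{proof}

\section{An example on the unstable locus}

Fine and Ross observed that the CM line can take either sign on families of unstable surfaces \cite[\S5]{FR}. This can be read off from $\nu$. For $m=3$ the family below is the first of their examples, with a particular choice of polarisation.

\begin{example}
Let $B=\PP^1$ and $m\in\mathbb Z$, and consider the bundle of one-dimensional quotients of $\OO\oplus\OO(m)^{\oplus2}$, with tautological class $H$. Let $\X$ be its blowup along the section given by the quotient $\OO$, with exceptional divisor $E$, and take $\LL=\OO(2H-E)$. Each fibre is $\PP^2$ blown up at a point. Sorting forms of degree $2r$ by their order of vanishing $j$ along the section gives
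$$\E_r=\bigoplus_{j=r}^{2r}\OO(mj)^{\oplus(j+1)}.$$
Hence $p(r)=(r+1)(3r+2)/2$ and $\deg\lambda(r)=mr(r+1)(7r+5)/3$, so that
$$\deg\nu(r)=14m+\frac{2m}{3r+2}.$$
Comparison with \eqref{eq:nu} gives $\deg\LCM=-4m/3$, which takes both signs as $m$ varies. In particular the conclusions of Theorem \ref{thm:main} can fail when no fibre is semistable.
\end{example}

\end{document}
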